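# The AKSZ Poincaré lemma from Cartan's formula and Pascal's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnich and Grigoriev showed that, in coordinate neighbourhoods, the local BRST cohomology of an AKSZ-type sigma model is the cohomology of the target differential. We give a short proof from the definitions. Cartan's formula holds exactly for the full nonlinear BRST differential. Applied to the dilation, it eliminates all derivatives and form components at once. Applied to the translations, it passes from functions to local functionals one coordinate at a time. The only fact needed about total derivatives follows from Pascal's rule.

## 1. The theorem

**Jets.** The base is $\mathbb R^n$, with coordinates $x^\mu$ and odd coordinates $\theta^\mu=dx^\mu$. The target has finitely many coordinates $\psi^a$ with integer degrees (ghost numbers) $|\psi^a|$. Parity is degree mod 2, and $[\ ,\ ]$ is the graded commutator. The target coordinates of degree zero range over an open set that is star-shaped about $0$, for example a ball or the whole space.

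The fields are the components of the superfields
$$\Psi^a=\sum_{I\subset\{1,\dots,n\}}\theta^I\psi^a_I,\qquad \psi^a_\emptyset=\psi^a .$$
Their derivatives are the jet variables $\psi^a_{I,\alpha}$, $\alpha\in\mathbb N^n$, of degree $|\psi^a|-|I|$.

Fix any set $S$ of jet variables of degree zero. A *local function* depends on $x$ and on finitely many jet variables. It is smooth in $x$ and in the variables of $S$, and polynomial in the others. The choice of $S$ plays no role below, so polynomial and smooth theories are treated together.

Let $A$ be the algebra of local functions. Let $\mathcal O\subset A$ consist of the target functions, those depending only on the $\psi^a$. We write $\partial_\mu$ for the derivative with respect to explicit dependence on $x^\mu$. The total derivatives and the horizontal differential are
$$D_\mu=\partial_\mu+\sum\psi^a_{I,\alpha+e_\mu}\frac{\partial}{\partial\psi^a_{I,\alpha}},\qquad d=\theta^\mu D_\mu .$$

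A vector field $Y$ on jet space is *evolutionary* if it kills $x$ and commutes with all $D_\mu$. We extend it to $A[\theta]$ by $Y\theta^\mu=0$. It then graded-commutes with $d$ and with $\partial/\partial\theta^\mu$. It is specified freely and uniquely by the values $Y\Psi^a$.

**The differential.** Let $Q=Q^a\,\partial/\partial\psi^a$, with $Q^a\in\mathcal O$, have degree $1$ and satisfy $Q^2=0$. The AKSZ differential [1, 2] is the evolutionary vector field $s$ given by
$$s\Psi^a=Q^a(\Psi)-d\Psi^a. \tag{1}$$
Here $f(\Psi)$, for $f\in\mathcal O$, is defined by its finite Taylor expansion in $\theta$.

By the chain rule, $(s+d)f(\Psi)=(Qf)(\Psi)$. Hence $s^2\Psi^a=(s+d)^2\Psi^a=0$, so $s^2=0$. Setting $\theta=0$ shows that $s$ restricts to $Q$ on $\mathcal O$. Since $s$ has no explicit $x$-dependence, it commutes with $\partial_\mu$ and with setting $x=0$.

**Functionals.** A bar denotes the quotient by field-independent functions. Thus $\bar A=A/C^\infty(\mathbb R^n)$ and $\bar{\mathcal O}=\mathcal O/\mathbb R$. The complex of local functionals is
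$$\mathcal F=\bar A\Big/\sum_{\mu=1}^nD_\mu\bar A .$$
Define $\mathcal I:\bar{\mathcal O}\to\mathcal F$ by letting $\mathcal If=\int d^nx\,d^n\theta\,f(\Psi)$ be the class of the coefficient of $\theta^1\cdots\theta^n$ in $f(\Psi)$.

> **Theorem** (Barnich–Grigoriev [1, Proposition 4.1]). *One has $s\mathcal I=(-1)^n\mathcal IQ$, and for every $g$ the map $\mathcal I$ induces an isomorphism*
> $$H^{g+n}(\bar{\mathcal O},Q)\ \xrightarrow{\ \sim\ }\ H^g(\mathcal F,s).$$

In [1] field-independent terms are removed by requiring functions to vanish at zero field. This gives the same complexes when $Q$ vanishes at the origin. With quotients, that assumption is not needed.

## 2. Earlier proofs and what is new

The proof in [1] has four stages.

1. The algebraic Poincaré lemma and the descent equations replace $H(\mathcal F,s)$ by the cohomology of $s+d$ on horizontal forms.
2. For $Q=0$, the jet variables are decomposed into irreducible $GL(n)$-tensors to find contractible pairs, following [4].
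3. A second descent and the Poincaré lemma on the base compute the cohomology of $s+d$ for $Q=0$.
4. A filtration argument restores $Q$.

The one-dimensional Hamiltonian case goes back to Barnich and Henneaux [3]. Earlier work on Chern–Simons and BF theories is surveyed in [1].

Two later treatments allow an arbitrary base, for a formal pointed target. Bonavolontà and Kotov [5] keep stage 1 and then use formal integrability of a compatibility complex. Elliott and Gwilliam [6, §2] deduce the result from the $D$-module description of local functionals in [7]. That deduction is brief, but the description contains stage 1. One also needs the formal Poincaré lemma and the homotopy invariance of Chevalley–Eilenberg cochains.

**What is new is the proof**, which makes two simplifications.

* The radial homotopy is applied to $s$ itself rather than to its $Q=0$ part. The terms containing $Q$ cancel identically. No tensor decomposition, change of variables, filtration or convergence argument is needed.
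* The horizontal bicomplex and both descents are replaced by one observation. On a suitable quotient of local functions, $D_k$ is injective, $\partial_k$ is surjective, and the two are chain homotopic.

The proof uses only calculus and the long exact cohomology sequence. In particular, it does not quote the algebraic Poincaré lemma. The injectivity of $D_k$ takes its place and is proved in a few lines. As in [1], the result is local in the base and in the target.

The operators involved have precedents. Writing translations as BRST commutators in order to solve descent equations is the method of vector supersymmetry and of Sorella [8, 9]. Cartan's formula for AKSZ theories is used in [6, §3]. The radial homotopy is applied to a linear part of the differential in [10]. Operators that remove derivatives, like the $K_m$ below, occur in proofs of the algebraic Poincaré lemma [11] and are related to the higher Euler operators [12, §5.4].

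## 3. Proof

### Two elementary facts

For $0\le k\le n$, let $A_k\subset A$ consist of the local functions with no explicit dependence on $x^{k+1},\dots,x^n$. They may depend on all the jet variables.

**Lemma 1.** *Give each jet variable $y$ an integer weight $r_y\ge0$. Then $W=\sum_y r_y\,y\,\partial/\partial y$ is invertible on $A_k$ modulo the functions independent of the variables of positive weight.*

*Proof.* Let $f_t$ be $f$ with each $y$ replaced by $t^{r_y}y$, and put $Gf=\int_0^1(f_t-f_0)\,dt/t$. The integrand is smooth at $t=0$, so $Gf\in A_k$. Since $(Wf)_t=W(f_t)=t\,\frac{d}{dt}f_t$, we get $WGf=GWf=f-f_0$. ∎

**Lemma 2.** *Let $D,\partial:V\to V$ be chain maps of a complex $(V,s)$. Suppose that $D$ is injective, $\partial$ is surjective, and $D-\partial=s\iota+\iota s$ with $\iota$ of degree $-1$. Then $\iota:\ker\partial\to\operatorname{coker}D$ anticommutes with $s$ and induces an isomorphism in cohomology.*

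*Proof.* For a chain map $c:V\to V$, let $C(c)$ be its cone: the space $V\oplus V$ with differential $(u,w)\mapsto(su,\,cu-sw)$. Our map factors as
$$\ker\partial\ \xrightarrow{\,u\mapsto(u,0)\,}\ C(\partial)\ \xrightarrow{\,(u,w)\mapsto(u,\,w+\iota u)\,}\ C(D)\ \xrightarrow{\,(u,w)\mapsto[w]\,}\ (\operatorname{coker}D,-s).$$
The middle arrow is an isomorphism of complexes by the homotopy relation. The first arrow is injective and the last is surjective. The cokernel of the first and the kernel of the last are both isomorphic to $C(\mathrm{id}_V)$, which is acyclic. ∎

### Cartan's formula

For a vector field $v=v^\mu(x)\partial_\mu$ on the base, let $i_v=v^\mu\,\partial/\partial\theta^\mu$ be the usual contraction. Define an evolutionary vector field $\iota_v$ of degree $-1$ by $\iota_v\Psi^a=i_v\Psi^a$. The vector field $Z=\iota_v-i_v$ kills every $\Psi^a$, so the chain rule gives
$$Zf(\Psi)=0\qquad\text{for all }f\in\mathcal O. \tag{2}$$
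In particular, $Z$ kills the term $Q^a(\Psi)$ in (1). Using $[s,i_v]=0$ and $[\iota_v,d]=0$, we obtain
$$[s,\iota_v]\Psi^a=Zs\Psi^a=-Zd\Psi^a=[i_v,d]\Psi^a
=\Big(v^\mu D_\mu+\theta^\nu(\partial_\nu v^\mu)\frac{\partial}{\partial\theta^\mu}\Big)\Psi^a .$$

Take components in $\theta$ and apply $D^\alpha=D_1^{\alpha_1}\cdots D_n^{\alpha_n}$. For the translation $v=\partial_k$, writing $\iota_k=\iota_v$, this gives
$$[s,\iota_k]=D_k-\partial_k. \tag{3}$$
For the dilation $\rho=x^\mu\partial_\mu$ it gives
$$[s,\iota_\rho]\,\psi^a_{I,\alpha}=(|I|+|\alpha|)\,\psi^a_{I,\alpha}+x^\mu\psi^a_{I,\alpha+e_\mu}. \tag{4}$$

Now put
$$\mathcal F_k=\bar A_k\Big/\sum_{\mu\le k}D_\mu\bar A_k ,$$
so that $\mathcal F_0=\bar A_0$ and $\mathcal F_n=\mathcal F$. We show that each arrow in
$$\bar{\mathcal O}\hookrightarrow\mathcal F_0\xrightarrow{\ \iota_1\ }\mathcal F_1\xrightarrow{\ \iota_2\ }\cdots\xrightarrow{\ \iota_n\ }\mathcal F_n \tag{5}$$
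induces an isomorphism in cohomology, and that the composite is $\mathcal I$.

### Step 1: the inclusion

For $f\in A_0$ put $hf=(\iota_\rho f)|_{x=0}$. Setting $x=0$ in (4) gives
$$sh+hs=N\quad\text{on }A_0,\qquad N=\sum(|I|+|\alpha|)\,\psi^a_{I,\alpha}\frac{\partial}{\partial\psi^a_{I,\alpha}} .$$
Since $\iota_\rho\psi^a=x^\mu\psi^a_{\{\mu\}}$, the operator $h$ kills $\mathcal O$. It therefore acts on $A_0/\mathcal O=\mathcal F_0/\bar{\mathcal O}$. On this quotient $N$ is null-homotopic, and it is invertible by Lemma 1. Hence the quotient is acyclic, and the inclusion induces an isomorphism in cohomology.

### Step 2: the arrow $\iota_k$

Fix $k\ge1$ and put
$$V=\bar A_k\Big/\sum_{\mu<k}D_\mu\bar A_k .$$
The operators $s,\iota_k,D_k,\partial_k$ act on $\bar A_k$ and commute with the $D_\mu$, so they act on $V$. Both $D_k$ and $\partial_k$ are chain maps, and they are homotopic by (3). By definition, the cokernel of $D_k$ on $V$ is $\mathcal F_k$.

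*The map $\partial_k$ is surjective on $V$, with kernel $\mathcal F_{k-1}$.* Consider the inclusion $j:A_{k-1}\to A_k$, the evaluation $e$ at $x^k=0$, and the integral $J=\int_0^{x^k}dx^k$ taken with all jet variables fixed. These maps preserve field-independent functions and commute with $D_\mu$ for $\mu<k$. They therefore pass to $\mathcal F_{k-1}$ and $V$. The claim follows from
$$ej=1,\qquad \partial_kj=0,\qquad \partial_kJ=1,\qquad J\partial_k=1-je .$$

*The map $D_k$ is injective on $V$.* For $m\ge0$ define the even vector field
$$K_m=\sum_{a,\,I,\ \alpha_k\ge m}\binom{\alpha_k}{m}\,\psi^a_{I,\alpha-me_k}\frac{\partial}{\partial\psi^a_{I,\alpha}} .$$
It commutes with $D_\mu$ for $\mu\ne k$, so it acts on $V$. By Lemma 1 with all weights equal to $1$, the operator $K_0$ is invertible on $\bar A_k$. Its inverse also commutes with these $D_\mu$, so $K_0$ is invertible on $V$.

Evaluating on the jet variables, Pascal's rule $\binom{\alpha_k+1}{m+1}-\binom{\alpha_k}{m+1}=\binom{\alpha_k}{m}$ gives
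$$[K_{m+1},D_k]=K_m .$$
Suppose $u\in V$ and $D_ku=0$. Then $K_mu=-D_kK_{m+1}u$ for all $m\ge0$, and so
$$K_0u=(-D_k)^mK_mu .$$
The right side vanishes once $m$ exceeds the jet order of a representative of $u$. Hence $u=0$.

Lemma 2 now shows that $\iota_k:\mathcal F_{k-1}\to\mathcal F_k$ anticommutes with $s$ and induces $H^{g+1}(\mathcal F_{k-1})\cong H^g(\mathcal F_k)$ for all $g$.

### Step 3: the composite

By (2), $\iota_kf(\Psi)=\frac{\partial}{\partial\theta^k}f(\Psi)$. Both $\iota_k$ and $\partial/\partial\theta^k$ anticommute with every $\partial/\partial\theta^\mu$. By induction,
$$\iota_n\cdots\iota_1f(\Psi)=\frac{\partial}{\partial\theta^n}\cdots\frac{\partial}{\partial\theta^1}f(\Psi).$$
At $\theta=0$ the left side is $\iota_n\cdots\iota_1f$. The right side is the coefficient of $\theta^1\cdots\theta^n$ in $f(\Psi)$. Thus the composite (5) is $\mathcal I$, and the theorem is proved. ∎

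**Remark (other classes of functions).** The proof is unchanged if $S$ also contains even variables of nonzero degree, with $A$ spanned by the homogeneous functions. It also applies to formal pointed targets, where local functions are power series in the fields with finite jet order in each polynomial degree. In that case $D_k$ and $K_m$ preserve polynomial degree, and injectivity is checked in each degree separately.

## 4. Functional multivectors

The theorem is extended in [1] to functional multivectors by recognizing them as the local functionals of another AKSZ model. We include this deduction for completeness.

Let $z$ run over the fields $\psi^a_I$. Adjoin momenta $\pi_z$ of degree $\epsilon-|z|$, where $\epsilon=0$ for symmetric and $\epsilon=1$ for skew-symmetric multivectors. A functional $r$-vector is a local functional that is a homogeneous polynomial of degree $r$ in the momenta and their derivatives. The differential is the cotangent lift of $s$:
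$$s_Ez=sz,\qquad s_E\pi_z=-(-1)^{|z|}\frac{\delta}{\delta z}\sum_{z'}(sz')\,\pi_{z'}, \tag{6}$$
where $\delta/\delta z$ is the left Euler–Lagrange derivative.

On the target, adjoin polynomial variables $p_a$ of degree $n+\epsilon-|\psi^a|$. The cotangent lift of $Q$ is
$$Q_E\psi^a=Q^a,\qquad Q_Ep_a=-(-1)^{|\psi^a|}\frac{\partial Q^b}{\partial\psi^a}\,p_b .$$

**Corollary.** *The $s_E$-cohomology of functional $r$-vectors in degree $g$ is isomorphic, via $\mathcal I$, to the $Q_E$-cohomology in degree $g+n$ of the part of $\mathcal O[p]/\mathbb R$ that is homogeneous of order $r$ in $p$.*

*Proof.* Temporarily adjoin tangent coordinates $\xi^a$ of degree $|\psi^a|$, with $Q_E\xi^a=\xi^b\,\partial Q^a/\partial\psi^b$. Then $Q_E(\xi^ap_a)=0$.

Let $s'$ be the AKSZ differential of this enlarged target. By (1), it acts on the fields $z$ as $s$ and on the corresponding components $\xi_z$ as the linearization of $s$. Its values on the components of $p$ do not involve $\xi$.

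For $z=\psi^a_I$ put $\pi_z=\pm p_{a,I^c}$, where $I^c$ is the complement of $I$. Choose the signs so that $\mathcal I(\xi^ap_a)=\int\sum_z\xi_z\pi_z$. This functional is $s'$-closed, because $\xi^ap_a$ is $Q_E$-closed. Integrating by parts,
$$0=s'\!\int\sum_z\xi_z\pi_z=\int\sum_z\xi_z\Big(\frac{\delta}{\delta z}\sum_{z'}(sz')\,\pi_{z'}+(-1)^{|z|}s'\pi_z\Big).$$
Applying $\delta/\delta\xi_z$, which kills total derivatives, shows that $s'\pi_z$ is given by (6).

Thus $s_E$ is the AKSZ differential of the target $(\mathcal O[p],Q_E)$. The theorem applies to this target, and $\mathcal I$ preserves homogeneity in the momenta. ∎

When the target carries a compatible bracket, the AKSZ bracket on functionals is constructed so that $\mathcal I$ preserves brackets [1, 2]. Our isomorphisms are induced by $\mathcal I$ itself, so they are then isomorphisms of graded Lie algebras.
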